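\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\Fl}{\mathsf{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{Subdiscriminants of symmetric matrices and Gram determinants
are not sums of few squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that the Gram determinant of $d$ vectors in $\RR^N$ is not a sum
of fewer than $\exp(h^{1/100})$ squares of real polynomials, provided that
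$h=\min\{d,N-d\}$ is large. So the Cauchy--Binet formula has no substitute with
polynomially many terms. The same bound, with $h=\min\{k,n-k-1\}$, is deduced for
the $k$-subdiscriminant of $n\times n$ real symmetric matrices. Hence the
exponential upper bounds of Roy and Domokos cannot be replaced by a polynomial
one, although polynomially many squares of rational functions suffice. The case
$k=0$ of the discriminant itself remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $A$ be a real symmetric $n\times n$ matrix with eigenvalues
$\lambda_1,\ldots,\lambda_n$. For $0\le k\le n-2$, its
{\it $k$-subdiscriminant} is
\[\delta_k(A):=\sum_{|S|=n-k}\ \prod_{i,j\in S,\ i<j}(\lambda_i-\lambda_j)^2 ,\]
where $S$ runs over subsets of $\{1,\ldots,n\}$. This is a form in the entries of
$A$, and it vanishes exactly when $A$ has fewer than $n-k$ distinct eigenvalues.
The form $\delta_0$ is the discriminant. Since $\delta_k(A)$ is the Gram
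determinant of $I,A,\ldots,A^{n-k-1}$ for the trace form, it is a sum of squares
of polynomials by the Cauchy--Binet formula
\begin{equation}\label{eq:cb}
\det(XX^T)=\sum_{|S|=d}\det(X_S)^2\qquad (X\in\RR^{d\times N}).
\end{equation}
Write $\mu_k(n)$ for the least number of squares of real polynomials with sum
$\delta_k$, and $\ell(d,N)$ for the corresponding number for $\det(XX^T)$.

Presentations of $\delta_0$ as a sum of squares go back to Kummer \cite{kummer}
and Borchardt \cite{borchardt}. Roy obtained $\mu_k(n)\le\binom{n(n+1)/2}{n-k}$
for all $k$, see \cite[Theorem 4.48]{bpr}. Building on an idea of Lax \cite{lax},
Domokos \cite{domokos1} showed that far fewer squares suffice. He proved
$\mu_0(n)\le\binom{2n-1}{n-1}-\binom{2n-3}{n-1}$, and in \cite{domokos2} he
bounded every $\mu_k(n)$ by the dimension of an irreducible $SO_n$-module. These
bounds are still exponential in $n$ when $n-k$ is proportional to $n$. He also
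proved that $\mu_0(3)=5$, which is less than the dimension $7$ of the only module
available in that case. So a shortest presentation need not be equivariant, and
dimensions of modules do not give lower bounds. As far as we know, it was open
whether all the $\mu_k(n)$ are bounded by one polynomial in $n$, and likewise
whether $\ell(d,N)$ is bounded by a polynomial in $N$.

We answer both questions in the negative. Theorems~\ref{thm:gram}
and~\ref{thm:subdisc} assert that
\[\ell(d,N)\ge\exp\big(\min\{d,N-d\}^{1/100}\big),\qquad
\mu_k(n)\ge\exp\big(\min\{k,n-k-1\}^{1/100}\big)\]
whenever the minimum exceeds an absolute constant. No symmetry or integrality is
assumed of the summands. In particular, $\mu_k(n)$ is superpolynomial throughout
the range $(\log n)^{101}\le k\le n-(\log n)^{101}$. We stress that our method
gives nothing for $\mu_0(n)$, see Remark~\ref{remark:disc}. We have not tried to
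optimize the exponent $1/100$.

Forms that need many squares are known to exist by dimension counts, and by
constructions in which real zeros make the presentation essentially unique
\cite{clr}, \cite{scheiderer}. Such arguments do not apply to (\ref{eq:cb}),
which can be deformed in the direction of every Pl\"ucker relation. These
deformations do shorten it a great deal (Remark~\ref{remark:spinor}). In this
respect the problem resembles Hurwitz's problem on compositions of quadratic
forms (cf. \cite{hwy}).

The proof treats a presentation of $\det(XX^T)$ with $m$ squares as a positive
semidefinite operator $\rho$ of rank at most $m$ on $\ext^d\RR^N$, and studies
its partial traces $\rho_r$. In Section~\ref{sec:reduction} we reduce
subdiscriminants to Gram determinants. In Section~\ref{sec:poly} we attach to
$\rho$ a symmetric polynomial in two variables, and in Section~\ref{sec:top} we
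use it to show that $m$ is large if $\rho_r$ has small Hilbert--Schmidt norm for
all $r\le d^{1/42}$. Sections~\ref{sec:operators} and~\ref{sec:moments} prove
that these norms are indeed small. The two parts are combined in
Section~\ref{sec:main}.

Some of our tools come from quantum theory. The polynomial of
Section~\ref{sec:poly} is a relative of the quantum weight enumerators
\cite{rains}. The closest predecessors of Theorem~\ref{thm:moments} are the
estimates of Christiansen \cite{christiansen} and Visconti \cite{visconti},
according to which $\Tr(\rho_r^2)=O_r(d^{-r})$ for every state of $d$ fermions.
This order is attained by decomposable vectors. We use Christiansen's
anticommutator argument, which he traces back to Bell. What we need, however, is
a bound below the value for decomposable vectors, for states that are far from
all real decomposable vectors. We get it by passing to an extremal state in which
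all even observables of low degree are almost constant. This step is similar in
spirit to the conditioning arguments of \cite{bh}.

Throughout, $C$ denotes a positive absolute constant, which may change from one
occurrence to the next.


\section{From subdiscriminants to Gram determinants}\label{sec:reduction}

The vectors $e_S=e_{i_1}\wedge\cdots\wedge e_{i_d}$, where
$S=\{i_1<\cdots<i_d\}$, form an orthonormal basis of $\ext^d\RR^N$. Call a
quadratic form $Q$ on this space {\it admissible} if it is positive semidefinite
and $Q(\xi)=\|\xi\|^2$ for all decomposable $\xi$.

\begin{lemma}\label{lemma:admissible}
The number $\ell(d,N)$ is the minimal rank of an admissible form. Moreover,
$\ell(d,N)\le\ell(d,N+1)$ and $\ell(d,N)\le\ell(d+1,N+1)$.
\end{lemma}

\begin{proof} We have $\det(XX^T)=\|\xi\|^2$, where $\xi$ is the wedge product of
the rows of $X$. Suppose that $\det(XX^T)=\sum f_i^2$. The terms of highest and
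of lowest degree in a given row cannot cancel, so each $f_i$ is linear in each
row. It vanishes when two rows agree, so it is a linear form in $\xi$. This
proves the first statement. For the second, restrict an admissible form to
$\ext^d\RR^N$, respectively to $e_{N+1}\wedge\ext^d\RR^N$.
\end{proof}

For $x\in\RR^N$ put $x^j:=(x_1^j,\ldots,x_N^j)$ and
$\xi(x):=x\wedge x^2\wedge\cdots\wedge x^d$. These vectors depend on only $N$
parameters, but they satisfy no quadratic equations beyond those of the
Grassmannian.

\begin{lemma}\label{lemma:vandermonde}
A quadratic form on $\ext^d\RR^N$ that vanishes at all $\xi(x)$ vanishes at all
decomposable vectors.
\end{lemma}

\begin{proof} Let $p_S$ be the coordinate functions. Call $(S,S')$ standard if
the $l$th smallest element of $S$ is at most the $l$th smallest element of $S'$
for all $l$. By the straightening law \cite[Chapters 8 and 9]{fulton}, every
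quadratic form agrees on decomposable vectors with a linear combination of the
products $p_Sp_{S'}$ with $(S,S')$ standard. So it suffices to show that these
products, evaluated at $\xi(x)$, have distinct lexicographic leading monomials.

The leading monomial of $p_S(\xi(x))$ is $x_{i_1}^dx_{i_2}^{d-1}\cdots x_{i_d}$.
Suppose that we have already recovered the intersections of $S$ and $S'$ with
$\{1,\ldots,i-1\}$, and let $u\ge v$ be their sizes. The exponent of $x_i$ in the
leading monomial of the product is $0$, $d-u$, $d-v$ or $2d-u-v$, according as
$i$ lies in neither set, in $S$ only, in $S'$ only, or in both. The second and
fourth cases require $u<d$, and the third requires $u>v$. Hence the cases that
can occur give distinct exponents. By induction on $i$, the leading monomial
determines $(S,S')$.
\end{proof}

\begin{proposition}\label{prop:reduction}
We have $\mu_k(n)\ge\ell(n-k-1,n-1)$.
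\end{proposition}

\begin{proof} Put $d:=n-k-1$ and $N:=n-1$. Restrict a presentation
$\delta_k=\sum_{i=1}^mf_i^2$ to diagonal matrices. The $f_i$ become forms of
degree $d(d+1)/2$ that vanish at all $\lambda\in\RR^n$ with at most $d$ distinct
coordinates. By the Kleitman--Lov\'asz theorem \cite{lovasz} (used in the same
context in \cite{domokos2}), the ideal of this set is generated by the
Vandermonde determinants in $d+1$ of the variables. Comparing degrees, we see
that each $f_i$ is a linear form in
$\mathbf 1\wedge\lambda\wedge\cdots\wedge\lambda^d$, where
$\mathbf 1=(1,\ldots,1)$. The squared length of this vector is $\delta_k$.

Now put $\lambda=(x,0)$ with $x\in\RR^N$. Then each $f_i$ is a linear form in
$\xi(x)$. Choose $B\in GL_N(\RR)$ such that $\|By\|$ is the distance of $(y,0)$
from the line $\RR\mathbf 1$ for all $y\in\RR^N$. Then
$\delta_k=n\|(\ext^dB)\xi(x)\|^2$. So a positive semidefinite form $Q$ of rank at
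most $m$ satisfies $Q(\xi)=n\|(\ext^dB)\xi\|^2$ for all $\xi=\xi(x)$, and hence
for all decomposable $\xi$ by Lemma~\ref{lemma:vandermonde}. The form
$n^{-1}Q\circ\ext^dB^{-1}$ is admissible.
\end{proof}


\section{A symmetric polynomial attached to a sum of squares}\label{sec:poly}

In Sections~\ref{sec:poly}--\ref{sec:moments} we assume that $d$ is larger than a
suitable absolute constant, and we put
\[N:=d^2,\qquad R:=\lfloor d^{1/42}\rfloor .\]

Fix an admissible form of rank $m$, and let $\rho$ be its matrix divided by
$\binom Nd$. Thus $\rho$ is real, positive semidefinite and of trace one.
Identify $\ext^d\RR^N$ isometrically with the space of antisymmetric tensors in
$(\RR^N)^{\otimes d}$, and extend $\rho$ by zero on the orthogonal complement.
Let $\rho_r$ be the partial trace of $\rho$ over the last $d-r$ factors. It is
supported on $\ext^r\RR^N$. From
$e_S=\binom dr^{-1/2}\sum_{I\subset S,\,|I|=r}\pm e_I\otimes e_{S\setminus I}$ we get
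\begin{equation}\label{eq:partial}
\binom dr\langle e_I,\rho_re_J\rangle
=\sum_{|K|=d-r}\langle e_I\wedge e_K,\rho(e_J\wedge e_K)\rangle .
\end{equation}
This holds in every orthonormal basis of $\RR^N$. Taking $I=J$, we find that
\begin{equation}\label{eq:constant}
\langle\xi,\rho_r\xi\rangle=\binom{N-r}{d-r}\binom dr^{-1}\binom Nd^{-1}
=\binom Nr^{-1}
\end{equation}
for every decomposable unit vector $\xi\in\ext^r\RR^N$.

Define two operators on $\RR^N\otimes\RR^N$ by
\[\Sw(x\otimes y):=y\otimes x,\qquad
\Fl(x\otimes y):=\langle x,y\rangle\sum_le_l\otimes e_l .\]
On $(\RR^N)^{\otimes r}\otimes(\RR^N)^{\otimes r}$, let $\Sw_i$ and $\Fl_i$
denote their actions on the $i$th factors of the two halves. Let $\Pi$ be the
orthogonal projection of $\ext^r\RR^N\otimes\ext^r\RR^N$ onto the span of the
vectors $\xi\otimes\xi$ with $\xi$ decomposable.

\begin{lemma}\label{lemma:young}
For $r\le d$, the compression of $\prod_{i=1}^r(1+\Sw_i)$ to the subspace
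$\ext^r\RR^N\otimes\ext^r\RR^N$ equals $(r+1)\Pi$.
\end{lemma}

\begin{proof} By Pieri's rule, this subspace is the sum of the irreducible
$GL_N$-modules with partitions $(2^{r-i},1^{2i})$, $0\le i\le r$. They are
pairwise orthogonal, and the one with $i=0$ is the image of $\Pi$. The operator
$\prod(1+\Sw_i)$ is equivariant. Its image is isomorphic to
$(\mathrm S^2\RR^N)^{\otimes r}$, which involves only partitions with at most $r$
parts. So it kills the summands with $i>0$, and the compression is a multiple of
$\Pi$.

Take $\xi=e_1\wedge\cdots\wedge e_r$. The partial trace of $\xi\xi^T$ down to $b$
factors is $\binom rb^{-1}$ times a projection of rank $\binom rb$. Hence
$\langle\xi\otimes\xi,\prod_{i\in J}\Sw_i(\xi\otimes\xi)\rangle=\binom r{|J|}^{-1}$.
The sum of these numbers over all $J\subset\{1,\ldots,r\}$ is $r+1$.
\end{proof}

Now define
\[L(\alpha,\beta):=\Tr\Big((\rho\otimes\rho)\prod_{i=1}^d(1+\alpha\Fl_i+\beta\Sw_i)\Big)
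=\sum_{a=0}^d\alpha^aL_a(\beta).\]

\begin{proposition}\label{prop:L}
The polynomial $L$ has total degree at most $d$ and the following properties.
\begin{itemize}
\item[(i)] $L(\alpha,\beta)=L(\beta,\alpha)$.
\item[(ii)] $L_a(\beta)\ge0$ for $0\le\beta\le1$.
\item[(iii)] $L(\alpha,\alpha)=\sum_r g_r\alpha^r$ with $0\le g_r\le2^{-r}$.
\item[(iv)] $L_a(\beta)\le(d+1)\binom da\Tr(\rho_a^2)$ for $0\le\beta\le1$.
\item[(v)] The constant $L_d$ is at least $1/m$.
\end{itemize}
\end{proposition}

\begin{proof} Transposition in the second half fixes $\rho\otimes\rho$ and
interchanges $\Fl_i$ with $\Sw_i$. This gives (i). Since $\rho$ commutes with
permutations of the factors,
\[L_a(\beta)=\binom da\Tr\Big((\rho\otimes\rho)\,\Fl_1\cdots\Fl_a
\prod_{i>a}(1+\beta\Sw_i)\Big).\]
Both $\Fl$ and $1+\beta\Sw$ are positive semidefinite, so (ii) holds. Also
$L_a(0)=\binom da\Tr(\rho_a^2)$. In particular $L_d=\Tr(\rho^2)\ge1/m$, which
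is (v).

The operator $\prod_{i>a}(1+\beta\Sw_i)$ is a convex combination of the operators
$\prod_{i\in J}(1+\Sw_i)$ with $J\subset\{a+1,\ldots,d\}$. Since $\rho$ is
supported on antisymmetric tensors, each of them may be replaced under the trace
by its compression to the tensors that are antisymmetric in the positions $J$ in
both halves. By Lemma~\ref{lemma:young} this compression is at most $d+1$. So
$L_a(\beta)\le(d+1)L_a(0)$, which is (iv).

Finally, view the matrix $\rho_r$ as a vector in
$\ext^r\RR^N\otimes\ext^r\RR^N$. Writing out the trace in coordinates gives
\[g_r=\binom dr\Tr\Big((\rho_r\otimes\rho_r)\prod_{i\le r}(\Fl_i+\Sw_i)\Big)
=\binom dr\Big\langle\rho_r,\prod_{i\le r}(1+\Sw_i)\rho_r\Big\rangle ,\]
and this equals $(r+1)\binom dr\|\Pi\rho_r\|^2$. By (\ref{eq:constant}), $\rho_r$
has the same image under $\Pi$ as $\binom Nr^{-1}$ times the identity of
$\ext^r\RR^N$. Hence $g_r\le(r+1)\binom dr/\binom Nr\le(r+1)d^{-r}\le2^{-r}$.
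\end{proof}


\section{Bounding the top coefficient}\label{sec:top}

This section uses only the following properties of $L$.

\begin{proposition}\label{prop:top}
Let $L=\sum_a\alpha^aL_a(\beta)$ be a real polynomial of total degree at most $d$
that satisfies (i), (ii) and (iii) of Proposition~\ref{prop:L}. Suppose that
\begin{equation}\label{eq:gap}
L_a(\beta)\le d^2\,2^{-a}\qquad(0\le a\le R,\quad 0\le\beta\le1).
\end{equation}
Then $L_d\le\exp(-R^{0.85})$.
\end{proposition}

We first construct a test function. For an odd integer $j\ge3$ put $D:=1000j$,
$p:=D-2j+1$, and
\[P(u):=\int_0^u\big(v(1-v)\big)^{j-1}\,\mathrm dv=\sum_{i=j}^{2j-1}P_iu^i,\qquad
q(x):=\sum_{i=j}^{2j-1}\frac{D!}{(p+i)!}P_ix^i .\]
Note that $P(u)+P(1-u)=P(1)$, that $C^{-j}\le P(1)\le1$, and that
$\sum|P_i|\le2^j$.

\begin{lemma}\label{lemma:laguerre}
For all $x\ge0$ we have $q(x)\ge\big(j\min\{x,j\}\big)^j$.
\end{lemma}

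\begin{proof} With $\gamma:=D-j+1$ we have
\[q'(x)=x^{j-1}\sum_{l=0}^{j-1}(-1)^l\binom{j-1}{l}\frac{D!}{(\gamma+l)!}x^l .\]
Since $j-1$ is even, the sum is the monic Laguerre polynomial of degree $j-1$
with parameter $\gamma$. By the three-term recurrence \cite[Section 5.1]{szego},
its zeros are the eigenvalues of the symmetric tridiagonal matrix with diagonal
entries $2l+\gamma+1$ $(0\le l\le j-2)$ and off-diagonal entries
$\sqrt{l(l+\gamma)}$ $(1\le l\le j-2)$. So they are real and differ from $D$ by
at most $j+2\sqrt{jD}<0.07D$. In particular $q$ increases on $[0,0.93D]$ and on
$[1.07D,\infty)$.

For $x\le j$ we have $q'(x)\ge(0.9Dx)^{j-1}$, hence $q(x)\ge(jx)^j$. This proves
the lemma on $[0,0.93D]$. Integrating $q'$ over $[0.4D,0.5D]$ gives
$q(0.93D)\ge0.1D(0.21D^2)^{j-1}$. The integral of $|q'|$ over $[0.93D,1.07D]$ is
at most $0.14D(0.15D^2)^{j-1}$. As $j\ge3$, it follows that
$q(x)\ge0.02D(0.21D^2)^{j-1}\ge j^{2j}$ for $x\ge0.93D$.
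\end{proof}

Let $L=\sum\sigma_{ab}\alpha^a\beta^b$ be as in Proposition~\ref{prop:top}. For
$t,\tau\ge0$ put
\[\nu_a(t):=e^{-at}L_a(e^{-t})=\sum_b\sigma_{ab}e^{-(a+b)t},\qquad
U(\tau):=\sum_{a>R}\int_\tau^\infty\nu_a(t)\,\mathrm dt .\]
The functions $\nu_a$ are non-negative by (ii). The next lemma propagates the
smallness of $U$ towards $\tau=0$. Put $\theta:=R^{1/100000}$.

\begin{lemma}\label{lemma:step}
Let $j$ be odd, $3\le j\le R^{0.9}$, and let $0<\tau\le R^{-0.05}$. If
$U(\tau)\le d^{-2j}$, then $U(\tau/\theta)\le d^3R^{-0.03j}$.
\end{lemma}

\begin{proof} Define $\phi(x):=x^D$ on $[0,1]$, $\phi(x):=x^DP(2-x)/P(1)$ on
$[1,2]$, and $\phi(x):=0$ for $x\ge2$. Since $P$ vanishes to order $j$ at $0$ and
$P(2-x)=P(1)-P(x-1)$, the function $\phi$ is $j-1$ times continuously
differentiable. Each piece is a polynomial of degree at most $1002j$ with
coefficients bounded by $C^j$. Therefore $|\phi^{(l)}|\le C^jj^l$ for
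$0\le l<j$. Put $\Phi(s):=\int_0^\infty e^{-st}\phi(t/\tau)\,\mathrm dt$.
Integration by parts gives
\[(s\tau)^l\Phi(s)=\int_0^\infty e^{-st}\phi^{(l)}(t/\tau)\,\mathrm dt
\qquad(0\le l<j).\]

From $\sigma_{ab}=\sigma_{ba}$ and $P(u)+P(1-u)=P(1)$ we obtain
\[\sum_{a,b}\sigma_{ab}\Phi(a+b)\sum_iP_ia^i(a+b)^{2j-1-i}
=\frac{P(1)}2\sum_sg_ss^{2j-1}\Phi(s).\]
Multiply this by $\tau^{2j-1}$. Using (iii), $0\le\Phi(s)\le C^j$ and
$\sum_{s\ge0}2^{-s}s^{2j}\le C^jj^{2j}$, we get
\begin{equation}\label{eq:test}
\sum_a\int_0^{2\tau}K(a,t)\nu_a(t)\,\mathrm dt\le C^jj^{2j}\tau^j,
\end{equation}
where $K(a,t):=\sum_iP_i(a\tau)^i\phi^{(2j-1-i)}(t/\tau)$.

On $[\tau,2\tau]$ we use $|K(a,t)|\le C^j\tau^j(a+j)^{2j}$. By (\ref{eq:gap}),
the terms with $a\le R$ contribute at most $d^2C^jj^{2j}\tau^j$ in absolute
value. The terms with $a>R$ contribute at most
$C^j\tau^j(2d)^{2j}U(\tau)\le C^j\tau^j$.

On $[0,\tau]$ we have $K(a,t)=(t/\tau)^pq(at)$, which is non-negative by
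Lemma~\ref{lemma:laguerre}. If $a>R$ and $\tau/\theta\le t\le\tau$, the same
lemma gives $K(a,t)\ge\theta^{-D}j^j\min\{R\tau,j\}^j$. So (\ref{eq:test})
implies
\[U(\tau/\theta)-U(\tau)\le d^2C^j\theta^D\max\{j/R,\tau\}^j
\le d^2C^jR^{0.01j}R^{-0.05j}.\]
Since $R$ is large, the lemma follows.
\end{proof}

\begin{trivlist}\item[]{\it Proof of Proposition~\ref{prop:top}.}
For $0\le\beta\le1$, properties (i)--(iii) give
$\sum_aL_a(\beta)=L(\beta,1)\le L(1,1)\le2$. Hence $U(\tau)\le2e^{-R\tau}$.

Put $n_0:=43\cdot10^5$, so that $\theta^{n_0}=R^{43}\ge d$. Let $j_*$ be the
largest odd integer with $4001^{n_0}j_*\le R^{0.9}$. Then $j_*\ge R^{0.9}/C$. For
$0\le i\le n_0$ set $j_i:=4001^{n_0-i}j_*$ and $\tau_i:=R^{-0.05}\theta^{-i}$. We
claim that $U(\tau_i)\le d^{-2j_i}$. For $i=0$ this holds because
$U(\tau_0)\le2\exp(-R^{0.95})$. If it holds for some $i<n_0$, then
Lemma~\ref{lemma:step} and $R\ge d^{1/43}$ give
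\[U(\tau_{i+1})\le d^{\,3-j_i/1500}\le d^{-2j_i/4001}=d^{-2j_{i+1}},\]
as $j_i$ is large. Since $\tau_{n_0}\le1/d$, we conclude that
\[\frac{L_d}{ed}=\int_{1/d}^\infty\nu_d(t)\,\mathrm dt\le U(\tau_{n_0})\le d^{-2j_*}.\]
For large $d$ this gives $L_d\le\exp(-R^{0.85})$.
\hfill$\square$\end{trivlist}


\section{Operators on the exterior algebra}\label{sec:operators}

It remains to verify (\ref{eq:gap}). We work in the Hilbert space
$\mathcal H:=\ext\CC^N\otimes\CC^m$, where now all exterior degrees are allowed.
None of the estimates below depends on $m$. Let $c_i^*$ be exterior
multiplication by $e_i$, and let $c_i$ be its adjoint. The {\it normal monomials}
\[c_{i_1}^*\cdots c_{i_u}^*c_{j_1}\cdots c_{j_v}\qquad
(i_1<\cdots<i_u,\quad j_1<\cdots<j_v)\]
form a basis of the algebra $\mathcal A$ of all operators on $\ext\CC^N$, which
acts on $\mathcal H$ through the first factor. We give the displayed monomial the
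{\it degree} $u+v$. The words homogeneous, even and odd refer to this grading of
the vector space $\mathcal A$. Let $|\cdot|_0$ be the Hilbert norm on
$\mathcal A$ for which the normal monomials are orthonormal. Taking adjoints
preserves both the degree and this norm.

The self-adjoint operators $\chi_{2i-1}:=(c_i+c_i^*)/\sqrt2$ and
$\chi_{2i}:=\mathrm i(c_i-c_i^*)/\sqrt2$ satisfy
$\chi_\alpha\chi_\beta+\chi_\beta\chi_\alpha=\delta_{\alpha\beta}$. Put
$\partial_\alpha w:=\chi_\alpha w-w\chi_\alpha$ for even $w$, and
$\partial_\alpha w:=\chi_\alpha w+w\chi_\alpha$ for odd $w$. For
$I\subset\{1,\ldots,2N\}$, let $\chi_I$ and $\partial_I$ be the products of the
$\chi_\alpha$, respectively of the $\partial_\alpha$, over $\alpha\in I$ in
increasing order.

\begin{lemma}\label{lemma:car}
(i) If $w$ is homogeneous of degree $q$, then $\partial_Iw$ is homogeneous of
degree $q-|I|$, and $\sum_{|I|=l}|\partial_Iw|_0^2=\binom ql|w|_0^2$.

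(ii) If $T$ is odd and $v\in\mathcal H$, then
\begin{equation}\label{eq:odd}
\|Tv\|^2\le\sum_{|I|\ \mathrm{odd}}\|(\partial_IT)v\|^2 .
\end{equation}

(iii) If $H$ and $Y$ are even and self-adjoint, then
\begin{equation}\label{eq:even}
YH-HY=\sum_{I\ne\emptyset}(-1)^{|I|}(\partial_IH)^*\partial_IY .
\end{equation}
\end{lemma}

\begin{proof} Use the normal monomials to identify $\mathcal A$, as a Hilbert
space, with the exterior algebra on the $2N$ symbols $c_i^*,c_i$. The graded
commutators with the $c_i$ and the $c_i^*$ become the contractions with an
orthonormal basis. The $\partial_\alpha$ arise from these by a unitary change of
basis, and (i) follows.

Next we show that if $A$ and $B$ have the same parity $\pi\in\{0,1\}$, then
\begin{equation}\label{eq:reorder}
BA^*=(-1)^\pi\sum_I(-1)^{|I|}(\partial_IA)^*\partial_IB .
\end{equation}
By sesquilinearity we may take $A=\chi_S$ and $B=\chi_{S'}$. Now
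$\partial_\alpha\chi_S$ is $2\chi_\alpha\chi_S$ if $\alpha\in S$, and is zero
otherwise. So $(\partial_IA)^*\partial_IB$ is $2^{|I|}A^*B$ if
$I\subset S\cap S'$, and is zero otherwise. The right hand side of
(\ref{eq:reorder}) is therefore $(-1)^{\pi+|S\cap S'|}A^*B$, which equals $BA^*$.

Taking $A=H$ and $B=Y$ gives (iii). Taking $A=B=T$ gives
$T^*T+TT^*=\sum_{I\ne\emptyset}(-1)^{|I|+1}(\partial_IT)^*\partial_IT$, and (ii)
follows.
\end{proof}

We need a second norm on $\mathcal H$. For $v\in\mathcal H$ and
$\xi\in\ext\RR^N$, let $v(\xi)\in\CC^m$ be the contraction of $v$ with $\xi$.
Put $\omega_q:=d^{-q}(1-1/d)^{N-q}$ and
\[\|v\|_\infty:=\max_{0\le q\le N}\ \max_\xi\ \omega_q^{-1/2}\|v(\xi)\|,\]
where $\xi$ runs over the decomposable unit vectors of the real space
$\ext^q\RR^N$. Summing over the basis $e_S$ shows that $\|v\|\le\|v\|_\infty$.
The operators $c_i$ and $c_i^*$ send real decomposable unit vectors to real
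decomposable vectors of length at most one. Hence they have operator norm at most
$\sqrt d$ with respect to $\|\cdot\|_\infty$.

\begin{lemma}\label{lemma:quadratic}
Let $\|v\|=1$ and $\|v\|_\infty\le e^s$, where $s\ge1$. Then
$\sum_i\|c_iv\|^2\le2s+2d$, and $|\langle v,Ev\rangle|\le Cs|E|_0$ for every
homogeneous $E\in\mathcal A$ of degree two.
\end{lemma}

\begin{proof} Take any orthonormal basis $u_1,\ldots,u_N$ of $\RR^N$. The numbers
$\|v(u_S)\|^2$ form a probability distribution on the subsets $S$ of
$\{1,\ldots,N\}$. It is at most $e^{2s}$ times the distribution in which the
elements are chosen independently with probability $1/d$. Write $\mathbb E$ and
$\mathbb E_0$ for the respective expectations. By Jensen's inequality, every real
function $Z$ of $S$ satisfies
\begin{equation}\label{eq:jensen}
\mathbb EZ\le\log\mathbb Ee^Z\le2s+\log\mathbb E_0e^Z .
\end{equation}
For $Z=|S|$ the last term is at most $(e-1)N/d\le2d$. This is the first
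statement.

For the second statement it suffices to bound by $Cs$ the Hilbert--Schmidt norms
of the matrices $G:=(\langle v,c_i^*c_jv\rangle)$ and
$G':=(\langle v,c_ic_jv\rangle)$. A change of the real orthonormal basis
transforms both by orthogonal congruence.

Choose the basis so that $\mathrm{Re}\,G$ is diagonal. Its diagonal entries are
the probabilities of the events $i\in S$. Let $t_i\ge0$, $\sum t_i^2=1$ and
$Z:=\sum_{i\in S}t_i$. Then $\log\mathbb E_0e^Z\le(2/d)\sum t_i\le2$, because
$N=d^2$. So (\ref{eq:jensen}) shows that $\mathrm{Re}\,G$ has norm at most
$2s+2$. Since $G$ and $\overline G$ are positive semidefinite, the norm of $G$ is
at most that of $G+\overline G=2\,\mathrm{Re}\,G$.

Next choose the basis so that the skew-symmetric matrix $\mathrm{Re}\,G'$ has
non-zero entries only in the positions $(2l-1,2l)$ and $(2l,2l-1)$. The square of
such an entry is at most $\|c_{2l-1}c_{2l}v\|^2$, which is the probability that
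$\{2l-1,2l\}\subset S$. Let $Z$ count these pairs in $S$. Then
$\log\mathbb E_0e^Z\le(e-1)N/(2d^2)\le1$, so $\mathrm{Re}\,G'$ has squared norm
at most $4s+2$. The same argument applies to $\mathrm{Im}\,G'$.
\end{proof}


\section{Moments of low degree}\label{sec:moments}

For $v=e_1\wedge\cdots\wedge e_d$ there are $\binom dr\ge(d/r)^r$ normal
monomials $w$ of degree $2r$ with $|\langle v,wv\rangle|=1$. We show that a
vector whose norm $\|\cdot\|_\infty$ is small has smaller moments than this.

\begin{theorem}\label{thm:moments}
Let $\psi\in\mathcal H$ be a unit vector with $\|\psi\|_\infty\le N$. Then for
$0\le r\le R$,
\[\sum_w|\langle\psi,w\psi\rangle|^2\le2\Big(\frac d{2R}\Big)^r,\]
where $w$ runs over the normal monomials of degree $2r$.
\end{theorem}

\begin{proof} Put
\[\Lambda:=\frac d{2R},\qquad\eta:=R^{-16},\qquad M:=N^{3R}.\]
Let $\W$ be the span of the normal monomials of degree at most $2R$. Equip it
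with the Hilbert norm given by $|w|^2:=\sum_q\Lambda^{\lfloor q/2\rfloor}|w_q|_0^2$,
where $w_q$ is the component of degree $q$. We have $\dim\W\le(2N+1)^{2R}$.
Therefore $w\in\W$ has operator norm at most $M|w|$ with respect to both
$\|\cdot\|$ and $\|\cdot\|_\infty$. Since $\Lambda\ge R^{41}/2$,
Lemma~\ref{lemma:car}(i) gives, for even $w\in\W$ and odd $T\in\W$,
\begin{gather}
\sum_{I\ne\emptyset}|\partial_Iw|^2
\le\sum_{l\ge1}(2R)^l\Lambda^{-\lceil l/2\rceil}|w|^2\le\frac\eta R|w|^2,
\label{eq:dw}\\
\sum_\alpha|\partial_\alpha T|^2\le2R|T|^2,\qquad
\sum_{|I|\ge3\ \mathrm{odd}}|\partial_IT|^2\le\eta|T|^2.\label{eq:dT}
\end{gather}
For a unit vector $v$, let $\kappa(v)$ be the norm of the linear functional
$w\mapsto\langle v,wv\rangle$ on the even part of $\W$. Then
$1\le\kappa(v)\le M$. It suffices to prove that $\kappa(\psi)^2\le2$.

\medskip\noindent{\it Step 1: an extremal vector.}
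Put $\varepsilon:=\eta/\log M$. Choose a unit vector $\varphi$ that maximizes
$\kappa(v)\|v\|_\infty^{-\varepsilon}$, and write $\kappa:=\kappa(\varphi)$ and
$\langle w\rangle:=\langle\varphi,w\varphi\rangle$. Comparison with $\psi$ gives
$\kappa(\psi)\|\varphi\|_\infty^\varepsilon\le N^\varepsilon\kappa\le e^\eta\kappa$.
Hence
\begin{equation}\label{eq:compare}
\kappa(\psi)\le e^\eta\kappa,\qquad
\log\|\varphi\|_\infty\le2\eta^{-1}(\log M)^2\le R^{19}.
\end{equation}
Consider the balanced convex sets
\[\B_i:=\{v\in\mathcal H:\ \|v\|\le1,\ \|v\|_\infty\le M^i\|\varphi\|_\infty\}.\]
For $0\ne v\in\B_4$, maximality gives
$\kappa(v/\|v\|)\le e^{4\eta}\|v\|^{-\varepsilon}\kappa$. Since
$x^{2-\varepsilon}\le x^2+\varepsilon$ on $[0,1]$, we obtain
\begin{equation}\label{eq:form}
|\langle v,wv\rangle|\le\kappa|w|\,(\|v\|^2+C\eta)
\qquad(v\in\B_4,\ w\in\W\mbox{ even}).
\end{equation}
We claim that
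\begin{equation}\label{eq:map}
w\B_i\subset5\kappa|w|\,\B_{i+1}\qquad(i\le3,\ w\in\W\mbox{ even}).
\end{equation}
Let $|w|=1$ and $v\in\B_i$. Then $\|wv\|_\infty\le M^{i+1}\|\varphi\|_\infty$, so
we only need $\|wv\|\le5\kappa$. We may assume $\|wv\|\ge1$. Then
$v':=wv/\|wv\|$ lies in $\B_{i+1}$, and so do the four vectors $(v+\zeta v')/2$
with $\zeta^4=1$. Polarization and (\ref{eq:form}) give
$\|wv\|=\langle v',wv\rangle\le4\kappa(1+C\eta)\le5\kappa$, as claimed.

By (\ref{eq:map}), (\ref{eq:odd}) and (\ref{eq:dT}), every even or odd $w\in\W$
satisfies $\|wv\|\le C\sqrt R\,\kappa|w|$ for $v\in\B_3$. Combining this with
(\ref{eq:even}), (\ref{eq:dw}) and the Cauchy--Schwarz inequality, we get for
even self-adjoint $H,Y\in\W$
\begin{equation}\label{eq:commute}
|\langle v',(HY-YH)v\rangle|\le C\eta\kappa^2|H||Y|\qquad(v,v'\in\B_3).
\end{equation}

\medskip\noindent{\it Step 2: $\varphi$ is almost a common eigenvector.}
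We show that
\begin{equation}\label{eq:concentration}
\|(w-\langle w\rangle)\varphi\|\le C\kappa R^{-2}|w|\qquad(w\in\W\mbox{ even}).
\end{equation}
The even part of $\W$ is the complexification of the Euclidean space of its
self-adjoint elements. In this Euclidean space there is a unit vector $H$ with
$\langle H\rangle=\kappa$, and $\langle Y\rangle=0$ for all $Y$ orthogonal to
$H$. Fix such a $Y$ with $|Y|=1$, and put $h:=H/\kappa$ and $y:=Y/\kappa$. As
$\eta^{1/8}=R^{-2}$, it suffices to bound $\|(1-h)\varphi\|$ and $\|y\varphi\|$
by $C\eta^{1/8}$.

By (\ref{eq:map}), all vectors used in this step lie in a fixed multiple of
$\B_2$. For such a vector $v$ and $-1\le t\le1$, inequality (\ref{eq:form}) reads
\begin{equation}\label{eq:pencil}
|\langle v,(h+ty)v\rangle|\le\sqrt{1+t^2}\,\|v\|^2+C\eta .
\end{equation}
Put $u:=(1-h)\varphi$, so that $\langle\varphi,u\rangle=0$. Apply
(\ref{eq:pencil}) with $t=0$ to $v:=\varphi-u/2$ and to $u$. This gives
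\[-C\eta\le\langle v,(1-h)v\rangle=-\|u\|^2+\tfrac14\langle u,(1-h)u\rangle
\le-\tfrac12\|u\|^2+C\eta .\]
So $\|u\|\le C\eta^{1/2}$.

Next put $v_\pm:=(1\pm y)\varphi$. Then
\[\langle v_\pm,(1-h)v_\pm\rangle
=\langle(1\pm y)^2\varphi,u\rangle\mp\langle v_\pm,(hy-yh)\varphi\rangle ,\]
and by (\ref{eq:commute}) this is at most $C\eta^{1/2}$ in absolute value. Thus
(\ref{eq:pencil}) gives $t\langle v_\pm,yv_\pm\rangle\le C(t^2+\eta^{1/2})$.
Taking $t=\eta^{1/4}$ and $t=-\eta^{1/4}$, we get
$|\langle v_\pm,yv_\pm\rangle|\le C\eta^{1/4}$. Therefore
\[4\|y\varphi\|^2=\langle v_+,yv_+\rangle-\langle v_-,yv_-\rangle\le C\eta^{1/4},\]
and (\ref{eq:concentration}) is proved.

\medskip\noindent{\it Step 3: reduction to degree two.}
Let $w$ be homogeneous of degree $2r$, where $1\le r\le R$, and let $|w|=1$. We
show that
\begin{equation}\label{eq:small}
|\langle w\rangle|\le C\kappa/R .
\end{equation}
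A normal monomial of positive degree either begins with some $c_i^*$, or its
adjoint does. So $w=w'+(w'')^*$, where each of $w'$ and $w''$ has the form
$\sum_ic_i^*T_i$, with $T_i$ homogeneous of degree $2r-1$ and
\[\sum_i|T_i|^2\le\Lambda^{-1}=2R/d .\]
It suffices to estimate $\langle\sum_ic_i^*T_i\rangle$. Put
$Z_i:=\sum_\alpha\langle\partial_\alpha T_i\rangle\chi_\alpha$. Then
$\partial_\alpha Z_i=\langle\partial_\alpha T_i\rangle$, and $\partial_IZ_i=0$
for $|I|\ge2$. Apply (\ref{eq:odd}) to $T_i-Z_i$. Estimate the terms with $|I|=1$
by (\ref{eq:concentration}) and the others by (\ref{eq:map}). With (\ref{eq:dT})
this yields
\[\sum_i\|(T_i-Z_i)\varphi\|^2\le C\kappa^2(R^{-3}+\eta)\sum_i|T_i|^2
\le\frac{C\kappa^2}{dR^2}.\]
By (\ref{eq:compare}), Lemma~\ref{lemma:quadratic} applies to $\varphi$ with
$s=R^{19}$. In particular $\sum_i\|c_i\varphi\|^2\le4d$, and so
\[\Big|\Big\langle\sum_ic_i^*(T_i-Z_i)\Big\rangle\Big|
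\le\sum_i\|c_i\varphi\|\,\|(T_i-Z_i)\varphi\|\le C\kappa/R .\]
The remaining operator $E:=\sum_ic_i^*Z_i$ is homogeneous of degree two, and
\[|E|_0^2\le2\sum_{i,\alpha}|\langle\partial_\alpha T_i\rangle|^2
\le2\kappa^2\sum_{i,\alpha}|\partial_\alpha T_i|^2\le8\kappa^2R^2/d .\]
Lemma~\ref{lemma:quadratic} and $\sqrt d\ge R^{21}$ give
$|\langle E\rangle|\le C\kappa R^{20}/\sqrt d\le C\kappa/R$. This proves
(\ref{eq:small}).

The homogeneous components of $\W$ are orthogonal, so (\ref{eq:small}) implies
$\kappa^2\le1+R\cdot C\kappa^2/R^2$. Thus $\kappa^2\le1+C/R$, and
(\ref{eq:compare}) gives $\kappa(\psi)^2\le2$.
\end{proof}


\section{The lower bounds}\label{sec:main}

\begin{theorem}\label{thm:gram}
There is an absolute constant $h_0$ such that
$\ell(d,N)\ge\exp(h^{1/100})$ whenever $h:=\min\{d,N-d\}\ge h_0$.
\end{theorem}

\begin{proof} First let $N=d^2$ with $d$ large, and keep the notation of
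Section~\ref{sec:poly}. Write $\rho=\sum_{l=1}^m\psi_l\psi_l^T$ with
$\psi_l\in\ext^d\RR^N$, and put $\psi:=\sum_l\psi_l\otimes e_l\in\mathcal H$.
This is a unit vector, and $\|\psi(\xi)\|^2=\binom Nd^{-1}$ for all decomposable
unit vectors $\xi\in\ext^d\RR^N$. Hence $\|\psi\|_\infty^{-2}=\binom Nd\omega_d$.
This is the largest of the $N+1$ probabilities in a binomial distribution with
mean $d$. So $\|\psi\|_\infty\le\sqrt{N+1}$, and Theorem~\ref{thm:moments}
applies.

By (\ref{eq:partial}), the entries of $\binom dr\rho_r$ are, up to sign, the
numbers $\langle\psi,w\psi\rangle$ for distinct normal monomials $w$ of degree
$2r$. For $r\le R$ we have $\binom dr\ge(d/R)^r$, and therefore
\[\binom dr\Tr(\rho_r^2)\le2\Big(\frac d{2R}\Big)^r\binom dr^{-1}\le2^{1-r}.\]
By Proposition~\ref{prop:L}(iv), condition (\ref{eq:gap}) holds.
Propositions~\ref{prop:top} and~\ref{prop:L}(v) now give $m\ge\exp(R^{0.85})$.
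Thus $\ell(d,d^2)\ge\exp(\lfloor d^{1/42}\rfloor^{0.85})$.

For general $d$ and $N$ put $d':=\lfloor\sqrt h\rfloor$.
Lemma~\ref{lemma:admissible} gives $\ell(d,N)\ge\ell(d',d'^2)$. Since
$0.85/84>1/100$, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:subdisc}
If $h:=\min\{k,n-k-1\}\ge h_0$, then every presentation of the
$k$-subdiscriminant of $n\times n$ real symmetric matrices as a sum of squares of
real polynomials has at least $\exp(h^{1/100})$ summands.
\end{theorem}

\begin{proof} Combine Proposition~\ref{prop:reduction} with
Theorem~\ref{thm:gram}.
\end{proof}

\begin{remark}{\rm Proposition~\ref{prop:reduction} uses only diagonal matrices.
So Theorem~\ref{thm:subdisc} holds also for Hermitian matrices, and even for
$\delta_k$ as a polynomial in the eigenvalues.}
\end{remark}

\begin{remark}{\rm Denominators change the answer completely. By Gram--Schmidt
orthogonalization, $\det(XX^T)$ is a product of $d$ sums of $N$ squares in the
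field $\RR(X)$. By Pfister's theorem \cite{pfister}, the sums of $2^t$ squares in
a field are closed under multiplication. Hence $\det(XX^T)$ is a sum of fewer
than $2N$ squares of rational functions. In the same way $\delta_k$ is a sum of
fewer than $n(n+1)$ such squares.}
\end{remark}

\begin{remark}\label{remark:spinor}{\rm The number $\binom Nd$ of terms in
(\ref{eq:cb}) can be far from minimal, as a classical spinor construction shows
(cf. \cite{dh}). Let $\gamma_1,\ldots,\gamma_N$ be anticommuting Hermitian
involutions of size $2^{\lfloor N/2\rfloor}$, and let $v$ be a unit vector. The
linear map $e_S\mapsto\gamma_{i_1}\cdots\gamma_{i_d}v$ sends the wedge product of
$d$ real orthonormal vectors to the image of $v$ under a product of $d$ unitary
matrices. Taking real and imaginary parts gives $\ell(d,N)\le2^{N/2+1}$. For
$N=2d$ this is about the square root of $\binom Nd$.}
\end{remark}

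\begin{remark}\label{remark:disc}{\rm The form $\delta_0$ is a single square on
diagonal matrices, which is why Proposition~\ref{prop:reduction} is empty for
$k=0$. In the other direction we have $\mu_0(n)\le\ell(n,n(n+1)/2)$. So any
superpolynomial lower bound for the discriminant would imply one for Gram
determinants. We do not know how to reverse this implication.}
\end{remark}

\begin{question}
Does $\mu_0(n)$ grow faster than every polynomial in $n$? Does $\ell(d,2d)$ grow
exponentially in $d$?
\end{question}


\end{document}
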